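\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Nb}{\bar N}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\dtv}{d_{\rm TV}}
\title{Isolation determines connectivity in soft random geometric graphs with arbitrary self-similar intensity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let nodes form a Poisson process with a self-similar intensity measure, and link two nodes at distance $s$ with probability $\exp[-(s/r)^\eta]$. We prove that, if the support is connected, the graph is connected with probability $e^{-I}$, where $I$ is the mean number of isolated nodes, up to an error exponentially small in the least mean degree. No uniformity, doubling or separation condition is needed, and the support may be finitely ramified. Divergence of the least mean degree is both necessary and sufficient for the isolated nodes to be Poisson in every region, and for the other nodes to form one cluster. The open set condition forces this divergence. The relative width of the transition is then about $1/\ln(1/r)$ or $1/\ln\ln(1/r)$, according to a simple test on the weights. For hard links we prove the Poisson law on the square and on the Sierpinski triangle and carpet, with any weights. We also give two fractal measures for which it fails, one of them almost uniform.
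\end{abstract}

\section{Introduction}
In Gilbert's random geometric graph~\cite{Gilbert}, randomly placed nodes are linked when their distance is at most a range $r$. For many nodes uniform on a square, the number of isolated nodes is nearly Poisson, and the graph is very likely connected once they have disappeared~\cite{Pen97,GK}. If $I$ is the mean number of isolated nodes, these two facts give
\begin{equation}\label{e:two}
\PP(\text{no isolated node})\approx e^{-I},\qquad \PP(\text{connected})\approx e^{-I}.
\end{equation}
In the soft version of the model, links are random, with a probability that decreases with distance. The usual choice for wireless networks is the Rayleigh fading function $\exp[-(s/r)^\eta]$.

Most proofs of Eq.~(\ref{e:two}) assume a regular distribution of nodes. On the uniform cube of dimension at least two, Penrose~\cite{Pen16} proved the first relation for a class of soft links containing Rayleigh fading, and the second for links of bounded range. Mao and Anderson~\cite{MA} studied connectivity with unbounded range on the uniform square. On the uniform interval, Wilsher, Dettmann and Ganesh~\cite{WDG} showed that unbounded range makes uncrossed gaps negligible, and conjectured that no further mode of disconnection matters. For hard links, nonuniform densities are treated in Refs.~\cite{HR,PY}, and Kozma, Lotker and Stupp~\cite{KLS} found the order of the connectivity threshold for Ahlfors regular measures. The Poisson limit for isolated nodes on general spaces in Ref.~\cite[Theorem 2.1]{Pen18} needs comparable mean degrees and link probabilities bounded away from one. The connectivity theorems of Refs.~\cite{DF,GKP} allow inhomogeneity, but use a fixed kernel, whose range does not shrink.

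Dettmann~\cite{Det} examined Eq.~(\ref{e:two}) for self-similar measures, by heuristic arguments and simulation. He found that nonuniformity can destroy the Poisson law and broaden the transition, and identified finite ramification as a further cause of disconnection. He sketched an argument for the Poisson law on the binomial square. He also asked whether a nonuniform fractal measure can violate that law, and whether soft links restore it for the density $4xy$.

This paper gives a rigorous theory. Our main result is that, for Rayleigh fading and \emph{every} self-similar measure with connected support, both relations in Eq.~(\ref{e:two}) hold with error at most $Ce^{-c\tau}$. Here $\tau$ is the least mean degree of a node. In particular, finite ramification has no effect in the limit when links are soft. We show that the condition $\tau\to\infty$ is also necessary for the two underlying properties, and that it follows from the open set condition. We then prove the Poisson law for the binomial square and answer both of Dettmann's questions.

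The main difficulty is that a self-similar measure need not be doubling. The masses of adjacent balls of radius $r$ can differ by a power of $r$, so the neighbours of a node may lie mostly far outside its nominal range. We handle this by choosing a separate length scale at each point, and by an inequality that exchanges a change of range for a change of intensity. The Poisson approximation uses the coupling of Ref.~\cite{Pen18}. The plan of joining locally well connected regions follows Ref.~\cite{Pen16}, and the observation that unbounded range makes gaps expensive is from Ref.~\cite{WDG}.

Sec.~\ref{s:pre} sets up the model and basic estimates, and Sec.~\ref{s:res} states the results and applies them to examples. Sec.~\ref{s:iso} treats isolated nodes, Sec.~\ref{s:conn} connectivity, and Sec.~\ref{s:scale} the position and width of the transition. Sec.~\ref{s:out} lists what remains open.

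\section{Preliminaries}\label{s:pre}
\subsection{The graph}
Let $\mu$ be a probability measure with compact support $F\subset\mathbb R^d$. The nodes form a Poisson process of intensity $\Lambda=\Nb\mu$. Given the nodes, each pair $x,y$ is linked independently with probability $h(x,y)=H(|x-y|/r)$, where
\[
H(s)=\exp(-s^\eta)\quad(0<\eta<\infty,\ \text{soft}),\qquad H=\mathbf 1_{[0,1]}\quad(\eta=\infty,\ \text{hard}).
\]
In both cases $H(1)\ge1/e$. A cluster is a connected component, and balls $B(x,R)$ are closed. Define
\[
w_r(x)=\int H(|x-z|/r)\,\Lambda(dz),\qquad \tau_r=\inf_Fw_r,\qquad I(A)=\int_Ae^{-w_r}\,d\Lambda .
\]
Thus $w_r(x)$ is the mean degree of a node at $x$. We abbreviate $w=w_r$, $\tau=\tau_r$ and $I=I(F)$. Let $\cN_1(A)$ be the number of isolated nodes in $A$, and $\cN_1=\cN_1(F)$.

The Mecke formula~\cite{LP} writes the mean of a sum over ordered $j$-tuples of distinct nodes as an integral against $\Lambda^j$, with the $j$ points added to the graph. It gives $\EE\cN_1(A)=I(A)$. Added points $x_1,\dots,x_j$ have no link to the Poisson nodes with probability $e^{-w(x_1,\dots,x_j)}$, where
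\[
w(x_1,\dots,x_j)=\int\Big[1-\prod_{a=1}^j\big(1-h(x_a,z)\big)\Big]\Lambda(dz).
\]

\subsection{Self-similar measures}
Let $T_1,\dots,T_m$ be similarities of ratios $\rho_i\in(0,1)$, and let $p_i>0$ sum to one. There is a unique probability measure with $\mu=\sum_ip_i\,\mu\circ T_i^{-1}$, and its support satisfies $F=\bigcup_iT_iF$~\cite{Hut}. We assume that $F$ is not a single point. In general arguments we scale it to have diameter one.

For a word $u=i_1\dots i_n$, let $T_u=T_{i_1}\circ\dots\circ T_{i_n}$, and let $\rho_u$ and $p_u$ be the corresponding products. Put $F_u=T_uF$, $\mu_u=\mu\circ T_u^{-1}$ and $\rho_*=\min_i\rho_i$. For $0<s<1$, let $\cW(s)$ be the set of words with $\rho_u\le s$ that have no shorter prefix with this property. Then
\begin{equation}\label{e:cut}
\mu=\sum_{u\in\cW(s)}p_u\mu_u,\qquad \rho_*s<\rho_u\le s\quad(u\in\cW(s)).
\end{equation}

The \emph{open set condition} (OSC) asks for a nonempty open set $V$ whose images $T_iV$ are disjoint subsets of $V$. It is assumed only where stated. As in Ref.~\cite{Det}, $\mu$ is \emph{almost uniform} if balls of equal radius centred in $F$ have uniformly comparable masses.

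Constants $c,C>0$ may change from line to line. They depend on the maps, the weights, $\eta$ and any parameters declared fixed, but never on $\Nb$ or $r$.

\subsection{Three estimates}
\begin{lemma}\label{l:rd}
There is a function $\omega:(0,1]\to[0,1]$, with $\omega(\delta)\to0$ as $\delta\to0$, such that
\[
\mu(B(x,\delta R))\le\omega(\delta)\,\mu(B(x,R))\qquad(x\in\mathbb R^d,\ 0<R\le1).
\]
\end{lemma}
\begin{proof}
If $\mu$ had atoms, those of largest mass would form a finite set mapped into itself by every $T_i^{-1}$. These maps expand distances, so the set would be one common fixed point, and $F$ would be a point. Hence $\mu$ has no atoms, and $\omega(\delta)=\sup_x\mu(B(x,2\delta/\rho_*))$ tends to zero. For $\delta>1/2$ redefine $\omega(\delta)=1$.

Let $\delta\le1/2$ and $u\in\cW(R/2)$. If $F_u$ meets $B(x,\delta R)$, then $F_u\subset B(x,R)$ and $\mu_u(B(x,\delta R))\le\omega(\delta)$. Now sum using Eq.~(\ref{e:cut}).
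\end{proof}

The next lemma exchanges range for intensity. It replaces the doubling property throughout.

\begin{lemma}\label{l:zoom}
Let $0<s<1$ and $q_s=\min_{u\in\cW(s)}p_u$. Then $w_{sr}(T_uz)\ge q_sw_r(z)$ for all $u\in\cW(s)$ and $z\in\mathbb R^d$. Consequently
\begin{equation}\label{e:zoom}
\tau_{sr}\ge q_s\tau,\qquad \int\exp(-2w_{sr}/q_s)\,d\Lambda\le Ie^{-\tau}.
\end{equation}
\end{lemma}
\begin{proof}
Since $\mu\ge p_u\mu_u$ and $\rho_u\le s$,
\[
w_{sr}(T_uz)\ge p_u\int H\Big(\frac{\rho_u|z-y|}{sr}\Big)\Lambda(dy)\ge q_sw_r(z).
\]
The sets $F_u$ cover $F$, which gives the bound on $\tau_{sr}$. By Eq.~(\ref{e:cut}), the integral in Eq.~(\ref{e:zoom}) equals
\[
\sum_up_u\int\exp\big(-2w_{sr}(T_uz)/q_s\big)\Lambda(dz)\le\int e^{-2w}\,d\Lambda\le Ie^{-\tau}.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:cell}
Fix $a,b,s>0$. For every $x$,
\[
\int H(a|x-y|/r)\,e^{-bw_{sr}(y)}\Lambda(dy)\le Ce^{-b\tau_{sr}/2}.
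\]
\end{lemma}
\begin{proof}
Tile space by cubes $Q$ of diameter $sr$. On $Q$ we have $w_{sr}\ge\Lambda(Q)/e$, so $\int_Qe^{-bw_{sr}/2}d\Lambda\le C$. Also $\sum_Q\sup_{y\in Q}H(a|x-y|/r)\le C$.
\end{proof}

\subsection{Poisson approximation}
We use the case $k=1$ of Ref.~\cite[Theorem 3.1]{Pen18}. Let $Z$ count selected points of a marked Poisson process of intensity $\Lambda$, and let $p(x)$ be the probability that a point added at $x$ is selected. Suppose $U_x$ and $V_x$ are coupled so that $U_x$ has the law of $Z$, and $1+V_x$ has the law of the count with $x$ added, given that $x$ is selected. Then
\[
\dtv(Z,\Po(\EE Z))\le\frac1{\max(1,\EE Z)}\int\EE|U_x-V_x|\,p(x)\,\Lambda(dx).
\]

For $Z=\cN_1(A)$, take $U_x=Z$, and let $V_x$ be the count after deleting the nodes that would link to $x$. The two counts differ only through isolated nodes that are deleted, and through surviving nodes that had neighbours and lose them all. Put
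\[
\chi(x,y)=\int h(x,z)h(y,z)\,\Lambda(dz)=w(x)+w(y)-w(x,y).
\]
The Mecke formula gives
\begin{equation}\label{e:stein}
\dtv\big(\cN_1(A),\Po(I(A))\big)\le\frac{\Delta_1+\Delta_2}{\max(1,I(A))},
\end{equation}
where
\begin{align*}
\Delta_1&=\iint h(x,y)\,e^{-w(x)-w(y)}\Lambda(dx)\Lambda(dy),\\
\Delta_2&=\iint(1-h(x,y))\,e^{-w(x,y)}\big(1-e^{-\chi(x,y)}\big)\Lambda(dx)\Lambda(dy).
\end{align*}
Lemma~\ref{l:cell} shows that $\Delta_1\le CIe^{-\tau/2}$.

\section{Results and examples}\label{s:res}
For hard links we need a geometric condition on the support.
\begin{quote}
(S) There is $\varepsilon\in(0,1)$ such that, for all small $r$ and all $x,y\in F$ with $r<|x-y|\le2r$, the symmetric difference of $B(x,r)$ and $B(y,r)$ contains a ball $B(z,\varepsilon r)$ with $z\in F$.
\end{quote}
It holds for the square, the Sierpinski triangle and the Sierpinski carpet (Lemma~\ref{l:S}).

\begin{theorem}\label{t:main}
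Let $\mu$ be any self-similar measure. There are $c,C,r_*>0$ such that the following hold for all $\Nb>0$ and $r\le r_*$.

(i) If $\eta<\infty$, or if $\eta=\infty$ and (S) holds, then for every Borel set $A$,
\[
\dtv\big(\cN_1(A),\Po(I(A))\big)\le\frac{CIe^{-c\tau}}{\max(1,I(A))}.
\]
In particular $\dtv(\cN_1,\Po(I))\le Ce^{-c\tau}$.

(ii) If $\eta<\infty$ and $F$ is connected, then with probability at least $1-C(1+I)e^{-c\tau}$ exactly one cluster has more than one node. Moreover,
\begin{equation}\label{e:main}
\big|\PP(\text{connected})-e^{-I}\big|\le Ce^{-c\tau}.
\end{equation}
\end{theorem}

\begin{theorem}\label{t:iff}
Let $\mu$ be any self-similar measure and $\eta<\infty$. Along a sequence with $\Nb\to\infty$, $r\to0$ and $I$ bounded, the following are equivalent:

(a) $\tau\to\infty$;

(b) $\sup_A\dtv\big(\cN_1(A),\Po(I(A))\big)\to0$.

\noindent If $F$ is connected, they are also equivalent to:

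(c) with probability tending to one, exactly one cluster has more than one node.
\end{theorem}

To describe the transition, put
\[
\alpha=\max_i\frac{\ln p_i}{\ln\rho_i},\qquad\theta_i=\frac{p_i}{\rho_i^\alpha}\ge1,
\]
and call the map $T_i$ \emph{light} if $\theta_i=1$. Define
\[
\ell=\begin{cases}\ln(1/r)&\text{if two or more maps are light},\\ \ln\ln(1/r)&\text{if just one is},\end{cases}
\qquad
g=\begin{cases}(\ln\ln\ln(1/r))^{\alpha/\eta}&\text{if }\eta<\infty,\\1&\text{if }\eta=\infty.\end{cases}
\]
In all cases $g=\ell^{o(1)}$ as $r\to0$.

\begin{theorem}\label{t:osc}
Assume the OSC, and let $0<\eta\le\infty$.

(i) If $\Nb\to\infty$ and $r\to0$ with $I$ bounded, then $\tau\to\infty$.

(ii) Fix $\beta>\beta'>0$. For small $r$ there is a largest value $\Nb_\beta$ of $\Nb$ at which $I=\beta$, and
\[
\frac{c\ell}g\le\Nb_\beta r^\alpha\le C\ell,\qquad
\frac c{\ell\ln\ell}\le\frac{\Nb_{\beta'}}{\Nb_\beta}-1\le\frac{Cg}\ell .
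\]
\end{theorem}

Suppose the OSC holds and $I\to\beta$ in this limit. For soft links, Theorems~\ref{t:main} and~\ref{t:osc} show that $\cN_1$ converges in law to $\Po(\beta)$. If $F$ is connected, they also give $\PP(\text{connected})\to e^{-\beta}$. The Poisson limit holds for hard links too, under (S).

Table~\ref{tab} lists the consequences for the planar examples of Ref.~\cite{Det} and for two new ones. The binomial square divides the unit square into four halved copies, with weights $p^2$, $p(1-p)$, $p(1-p)$ and $(1-p)^2$. For $p<1/2$ it has just one light map, so its transition has relative width $(\ln\ln(1/r))^{-1+o(1)}$. A measure with two light maps has width $(\ln(1/r))^{-1+o(1)}$, however unequal its other weights are.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|c|c|c|c|}\hline
Measure&$\alpha$&$\ell$&Poisson, soft&Property (c), soft&Poisson, hard\\\hline
Uniform square&$2$&$\ln(1/r)$&Y&Y&Y\\
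Binomial square, $p<1/2$&$2\log_2(1/p)$&$\ln\ln(1/r)$&Y&Y&Y\\
Sierpinski triangle&$\ln3/\ln2$&$\ln(1/r)$&Y&Y&Y\\
Sierpinski carpet&$\ln8/\ln3$&$\ln(1/r)$&Y&Y&Y\\
$4xy$ on square or carpet&--&--&N&N&N\\
Dust of Sec.~\ref{s:dust}&$\dim F$&$\ln(1/r)$&Y&--&N\\\hline
\end{tabular}
\caption{\label{tab}Behaviour as $\Nb\to\infty$ and $r\to0$ with $I$ of order one. Y means that the property holds along every such sequence, and N that it fails along some.}
\end{table}

\section{The Poisson law for isolated nodes}\label{s:iso}
The distance in Theorem~\ref{t:main}(i) is always at most $\min(1,I(A))$. By enlarging $C$ we may therefore assume that $\tau$ exceeds any fixed constant. By Eq.~(\ref{e:stein}), it remains to prove $\Delta_2\le CIe^{-c\tau}$. The integrand is symmetric, so at the cost of a factor two we integrate only over $w(x)\le w(y)$.

\subsection{Soft links}
Fix $\delta$ with $e\,\omega(\delta)\le1/2$. For $r\le1$ and $w(x)\le w(y)$, Lemma~\ref{l:rd} gives
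\[
\Lambda(B(x,\delta r))\le\omega(\delta)\Lambda(B(x,r))\le e\,\omega(\delta)w(x)\le w(y)/2 .
\]
Outside this ball, $1-h(x,z)\ge1-H(\delta)$. With $\gamma_0=(1-H(\delta))/2$ we obtain
\begin{equation}\label{e:gain}
w(x,y)=w(x)+\int h(y,z)(1-h(x,z))\Lambda(dz)\ge w(x)+\gamma_0w(y).
\end{equation}
Every $z$ is at distance at least $|x-y|/2$ from $x$ or from $y$. Hence $\chi(x,y)\le2w(y)H(|x-y|/2r)$. Using $1-e^{-\chi}\le\chi$ and Lemma~\ref{l:cell},
\[
\Delta_2\le C\int e^{-w(x)}\int H(|x-y|/2r)\,e^{-\gamma_0w(y)/2}\Lambda(dy)\Lambda(dx)\le CIe^{-\gamma_0\tau/4}.
\]
This proves Theorem~\ref{t:main}(i) for $\eta<\infty$.

\subsection{Focus: hard links and the binomial square}
Now let $\eta=\infty$ and assume (S). Only pairs with $r<|x-y|\le2r$ contribute to $\Delta_2$. Put $q=q_{\varepsilon/2}$. Tile space by cubes of diameter $r$, and for each cube $Q$ meeting $F$ let
\[
a_Q=\tfrac12\inf\{w_{\varepsilon r}(z):z\in F,\ \mathrm{dist}(z,Q)\le3r\}\ \ge\ q\tau/2 .
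\]
Take a contributing pair with $x\in Q$, $y\in Q'$ and $w(x)\le w(y)$. Then $B(y,r)\setminus B(x,r)$ carries at least half the mass of the symmetric difference. Also $w(x,y)\ge w(y)\ge\Lambda(Q')$. Therefore
\[
w(x,y)-w(x)\ge b:=\max\{a_Q,\ \Lambda(Q')-w(x)\}.
\]
We have $\Lambda(Q')e^{-b}\le(w(x)+b)e^{-b}\le(1+w(x))e^{-a_Q/2}$, and only boundedly many $Q'$ occur for each $Q$. Thus
\[
\Delta_2\le C\sum_Qe^{-a_Q/2}\int_Q(1+w)e^{-w}\,d\Lambda .
\]

The part where $w\le12a_Q/q$ is at most $C\sum_Qe^{-a_Q/4}I(Q)\le CIe^{-c\tau}$. Since $\int_Qe^{-w/4}d\Lambda\le C$, the other part is at most $C\sum_Qe^{-6a_Q/q}$.

To bound this sum, choose $z_Q\in F$ within $3r$ of $Q$ such that $w_{\varepsilon r}(z_Q)\le3a_Q$. The ball $B_Q=B(z_Q,\varepsilon r/2)$ has $\Lambda$-mass at least $q\tau\ge1$, and $w_{\varepsilon r/2}\le3a_Q$ on it. These balls have bounded overlap, so Lemma~\ref{l:zoom} gives
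\[
\sum_Qe^{-6a_Q/q}\le\sum_Q\int_{B_Q}\exp(-2w_{\varepsilon r/2}/q)\,d\Lambda\le CIe^{-\tau}.
\]
This completes the proof of Theorem~\ref{t:main}(i).

\begin{lemma}\label{l:S}
The square, the Sierpinski triangle and the Sierpinski carpet satisfy (S).
\end{lemma}
\begin{proof}
Consider the polygonal cells of one level of the usual construction, with side $\sigma\in(r/24,r/8]$. Let $z'$ be a vertex of a cell, other than a corner of the initial polygon. Then $z'$ and $z'\pm a$ lie in $F$ for some vector $a$ of length $\sigma$. Indeed, at the level where $z'$ first appears, it is interior to a side or subdivision line of the parent cell. That segment lies in $F$ and extends at least $\sigma$ in both directions.

Given $x,y$ as in (S), choose a vertex $y'$ of a cell containing $y$ with $(y'-y)\cdot(y-x)\ge0$. Choose a vertex $x'$ of a cell containing $x$ with $(x'-x)\cdot(x-y)\ge0$. As $r/2<|x'-y'|<3r$, for small $r$ they are not both initial corners. By symmetry, suppose $y'$ is not.

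Choose the sign of its vector $a$ so that $a\cdot(y-x)\ge0$. One of $y'$ and $y'+a$, call it $z$, satisfies $r/48\le|z-y|\le r/2$. Since $(z-y)\cdot(y-x)\ge0$, we have $|z-x|^2\ge r^2(1+48^{-2})$. Hence $B(z,10^{-4}r)\subset B(y,r)\setminus B(x,r)$.
\end{proof}

Together with Theorem~\ref{t:osc}(i), this proves the Poisson law for the binomial square proposed in Ref.~\cite[Sec.~4.2]{Det}.

\subsection{Focus: the weight $4xy$ on the carpet}
Let $\nu$ be the uniform measure on the unit square ($D=2$) or on the Sierpinski carpet ($D=\ln8/\ln3$). In this subsection $x,y$ are the two coordinates. Put $\mu=4xy\,\nu$, which is a probability measure by the reflection symmetries of $\nu$.

This measure is self-similar, by an extension of the reflection construction of Ref.~\cite{Det}. Write $\nu$ as the average of its images under the nine or eight homotheties $S$ of ratio $1/3$. Each function $(xy)\circ S$ is bilinear and nonnegative on the square. It is therefore a nonnegative combination of $xy$, $(1-x)y$, $x(1-y)$ and $(1-x)(1-y)$. Each of these four functions, multiplied by $4\nu$, is the image of $\mu$ under a symmetry of the square. So $\mu$ is a convex combination of contracted copies of itself.

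On the carpet, $\mu$ is singular and is not almost uniform. The following result therefore answers both questions of Ref.~\cite[Sec.~4.2]{Det}.

\begin{proposition}
Let $0<\eta\le\infty$, and let $r\to0$ with $\Nb r^{D+2}$ bounded away from zero and infinity. Then $c\le I\le C$, and
\begin{equation}\label{e:fact}
\EE[\cN_1(\cN_1-1)\cdots(\cN_1-j+1)]\le C\exp\big(Cj\ln j-cj^{6/5}\big)\qquad(j\ge1).
\end{equation}
No subsequence of $\cN_1$ has a Poisson limit.
\end{proposition}
\begin{proof}
Use the cells of the first level $k$ whose diameter is at most $r$. The cell $Q$ with lower left corner $3^{-k}(i,i')$ has mass
\[
\Lambda(Q)=a(2i+1)(2i'+1),\qquad a=\Nb3^{-k(D+2)}\in[c,C].
\]
So any $n$ cells have total mass at least $cn^{3/2}$, and $\sum_Qe^{-b\Lambda(Q)}\le C$ for each fixed $b>0$. Summing over cells also shows that $w\le C$ on the corner cell, whence $I\ge c$.

The factorial moment in Eq.~(\ref{e:fact}) equals
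\[
\int\prod_{b<b'}\big(1-h(z_b,z_{b'})\big)\,e^{-w(z_1,\dots,z_j)}\,\Lambda(dz_1)\cdots\Lambda(dz_j).
\]
Suppose the points occupy exactly $n$ cells, with union $U$. At least $(j^2/n-j)/2$ pairs share a cell, and $w(z_1,\dots,z_j)\ge\Lambda(U)/e$. This choice of $U$ therefore contributes at most
\[
\Lambda(U)^j\exp\Big[-\frac{\Lambda(U)}e-\frac{j^2/n-j}{2e}\Big].
\]
Split $e^{-\Lambda(U)/e}$ into three equal factors. The first, times $\Lambda(U)^j$, is at most $(3j)^j$. The second is at most $\exp(-cn^{3/2})$, and $n^{3/2}+j^2/n\ge j^{6/5}$. The sum of the third over all $U$ is at most $\prod_Q(1+e^{-\Lambda(Q)/(3e)})\le C$. This proves Eq.~(\ref{e:fact}), and $j=1$ gives $I\le C$.

All moments are bounded, so they converge along any subsequence that converges in law. A Poisson limit would have mean $\beta\ge c$ and factorial moments $\beta^j$. This contradicts Eq.~(\ref{e:fact}) for large $j$.
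\end{proof}

Here $\tau$ is bounded, so for soft links property (c) of Theorem~\ref{t:iff} fails as well.

\subsection{Focus: an almost uniform dust}\label{s:dust}
Ref.~\cite[Sec.~4.1]{Det} suggests that almost uniformity suffices for the Poisson law with hard links. The next example shows that some condition such as (S) is needed. In the complex plane, put $\zeta=e^{i\pi/3}$, fix a small $\rho$, and give weight $1/5$ to each of
\begin{gather*}
T_1z=\rho z,\qquad T_2z=1+\rho(z-1),\qquad T_3z=\zeta+\rho\zeta z,\\
T_4z=\zeta+i/20+\rho z,\qquad T_5z=\zeta+i/10+\rho z .
\end{gather*}
The five pieces are disjoint. Hence the OSC holds, and $cs^D\le\mu(B(x,s))\le Cs^D$ for $x\in F$ and $s\le1$, where $D=\ln5/\ln(1/\rho)$.

\begin{proposition}
For this measure and $\eta=\infty$, there is a sequence with $r\to0$, $\tau\to\infty$ and $c\le I\le C$, along which $\PP(\cN_1=0)\ge(1+c)e^{-I}$.
\end{proposition}
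\begin{proof}
For small $\rho$, the arguments of points of $F\setminus F_1$ lie in $[-10^\circ,70^\circ]$. The same then holds for $F\setminus\{0\}$, because $T_1$ is a homothety about $0$. Likewise $\arg(z-1)\in[110^\circ,190^\circ]$ on $F\setminus\{1\}$. Let $Z=F_3\cup F_4\cup F_5$. The first angle bound shows that $F_3$ is at distance at least $1$ from both $0$ and $1$. This is also true of $F_4$ and $F_5$. For $x\in F_1$ and $y\in F_2$, the angle bounds and $\cos70^\circ>1/3$ give
\begin{equation}\label{e:cone}
|x-y|\le1-\frac{|x|+|1-y|}6,\qquad|x-\zeta|\le1-\frac{|x|}6,\qquad|y-\zeta|\le1-\frac{|1-y|}6 .
\end{equation}

Take a large $t$ and put $\delta=t^{-1/D}$. Let $\xi$ be the number of isolated nodes at intensity $t\mu$ and range $1-\delta$. Consider the event that each of $B(0,\delta/3)$ and $B(1,\delta/3)$ holds one node, and $F_1\cup F_2$ holds no other. Both nodes are then isolated, so
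\[
\PP(\xi\ge2)\ge ce^{-2t/5}.
\]
By Eq.~(\ref{e:cone}), a node at $x\in F_1$ reaches all of $F_1$ and all of $F_2\setminus B(1,6\delta)$. When $|x|>6\delta$ it also reaches $B(\zeta,|x|/6-\delta)$. Its mean degree is thus at least $2t/5-C+ct|x|^D$. The same argument applies on $F_2$, with $|1-y|$ in place of $|x|$. On $Z$ the mean degree is at least $3t/5$. Since $\int e^{-ct|x|^D}t\,\mu(dx)\le C$, and similarly about the point $1$, we get
\[
\EE\xi\le Ce^{-2t/5}.
\]

Now take $t=\frac52k\ln5$, $\Nb=5^kt$ and $r=\rho^k(1-\delta)$, and let $k\to\infty$. The $5^k$ pieces of level $k$ are more than $r$ apart, so $\cN_1$ is a sum of $5^k$ independent copies of $\xi$. Hence $\tau\to\infty$ and $c\le I\le C$. Finally, $\PP(\xi\ge1)\le\EE\xi-\PP(\xi\ge2)$ gives
\[
-\ln\PP(\cN_1=0)=5^k\PP(\xi\ge1)+o(1)\le I-c+o(1).\qedhere
\]
\end{proof}

\section{From isolated nodes to connectivity}\label{s:conn}
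In this section $\eta<\infty$. We first prove Theorem~\ref{t:main}(ii), assuming as we may that $\tau$ exceeds a large constant. Put $\varphi=w_{r/32}$ and $q=q_{1/32}$. By Lemma~\ref{l:zoom},
\begin{equation}\label{e:phi}
\varphi\ge q\tau\ \text{ on }F,\qquad\int e^{-2\varphi/q}d\Lambda\le Ie^{-\tau}.
\end{equation}
Let $\pi$ be the probability measure on $(0,\infty)$ with $\pi([s,\infty))=H(32s)$. Then
\begin{equation}\label{e:layer}
\varphi(y)=\int\Lambda(B(y,sr))\,\pi(ds),\qquad\int\frac{\pi(ds)}{H(16s)}<\infty .
\end{equation}

\subsection{A length scale for each point}
Let $L\ge2$ be a constant, chosen below, and let $r\le1/L$. Let $X$ be a maximal subset of $F$ with mutual distances greater than $r$. For $x\in X$, choose $R_x$ to maximise
\[
R\longmapsto\Lambda(B(x,R))\,H(8R/r),\qquad R\ge Lr,
\]
and call the maximum $\Psi_x$. It is attained, as the function is upper semicontinuous and tends to zero. The \emph{hub} of $x$ is $D_x=B(x,2R_x)$, and its mass is $M_x=\Lambda(D_x)$. By construction,
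\begin{equation}\label{e:max}
M_xH(8R_x/r)\ge\Psi_x,\qquad\Lambda(B(x,sr))\le\frac{\Psi_x}{H(8\max(s,L))}\quad(s>0).
\end{equation}
The first inequality will make the graph inside a hub well connected. The second says that no mass outside the hub has been overlooked.

\begin{lemma}\label{l:hub}
One can fix $L$ and $\gamma>0$ such that, for large $\tau$,

(a) $\Psi_x\ge\gamma\varphi(y)$ whenever $x\in X$ and $|y-x|\le r$;

(b) $\sum_{x\in X}e^{-M_x/8}\le CIe^{-\tau}$.
\end{lemma}
\begin{proof}
Let $z\in B(x,R_x)$. For $s\le L$, Lemma~\ref{l:rd} and the inclusion $B(z,Lr)\subset D_x$ give $\Lambda(B(z,sr))\le\omega(s/L)M_x$. For $s>L$, the ball $B(z,sr)$ lies in $D_x$ or in $B(x,2sr)$. By Eq.~(\ref{e:max}), its mass is then at most $M_x/H(16s)$. Hence
\[
\frac{\varphi(z)}{M_x}\le\int_0^L\omega(s/L)\,\pi(ds)+\int_L^\infty\frac{\pi(ds)}{H(16s)}.
\]
The right side tends to zero as $L\to\infty$, by dominated convergence. Fix $L$ so that it is at most $q/16$. Then
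\begin{equation}\label{e:big}
M_x/8\ge2\varphi(z)/q\qquad(z\in B(x,R_x)).
\end{equation}

For (a), note that $B(y,sr)\subset B(x,(s+1)r)$ and $\max(s+1,L)\le\max(2s,L)$. So $\Lambda(B(y,sr))\le\Psi_x/[H(16s)H(8L)]$, and Eq.~(\ref{e:layer}) gives the claim.

For (b), part (a) gives $\Psi_x\ge\gamma q\tau\ge1$, that is, $\Lambda(B(x,R_x))H(8R_x/r)\ge1$. With Eq.~(\ref{e:big}),
\[
e^{-M_x/8}\le H(8R_x/r)\int_{B(x,R_x)}e^{-2\varphi/q}d\Lambda\le\int H(8|x-z|/r)\,e^{-2\varphi(z)/q}\Lambda(dz).
\]
Since $X$ is $r$-separated, $\sum_{x\in X}H(8|x-z|/r)\le C$ for every $z$. Now sum over $x$ and apply Eq.~(\ref{e:phi}).
\end{proof}

\subsection{The dominant cluster}
Call a cluster \emph{dominant} if, for every $x\in X$, it contains more than half of the nodes in $D_x$ and at least $M_x/4$ of them. There is at most one such cluster.

\begin{lemma}\label{l:dom}
If $F$ is connected, a dominant cluster exists with probability at least $1-CIe^{-\tau}$.
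\end{lemma}
\begin{proof}
Take $\tau$ so large that every $\Psi_x\ge400$. Let $n_x$ be the number of nodes in $D_x$. By the Chernoff bounds, $M_x/2\le n_x\le2M_x$ except with probability $2e^{-M_x/8}$. Condition on a set of nodes for which this holds at every $x$. We use the standard device of exposing links in two rounds. The graph may be coupled to contain two independent graphs $G_1$ and $G_2$, each with link probabilities $h/2$.

By Eq.~(\ref{e:max}), two nodes in $D_x$ are linked in $G_1$ with probability at least $\Psi_x/(2M_x)$. Suppose the graph induced by $G_1$ on $D_x$ has no cluster of more than $n_x/2$ nodes. Its nodes can then be split into two sets, each of size at least $n_x/4\ge M_x/8$, with no $G_1$-link between them. This has probability at most
\[
2^{2M_x}\exp(-M_x\Psi_x/128)\le e^{-M_x}.
\]
Otherwise let $K_x$ be the cluster with more than $n_x/2\ge M_x/4$ nodes.

Now condition also on $G_1$. Let $x,x'\in X$ satisfy $|x-x'|\le2r$, labelled so that $R_x\ge R_{x'}$. Any point of $D_x$ is within $8R_x$ of any point of $D_{x'}$. If $K_x$ and $K_{x'}$ are disjoint, the probability that $G_2$ has no link between them is therefore at most
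\[
\exp\Big(-\frac{M_x}4\cdot\frac{M_{x'}}4\cdot\frac{\Psi_x}{2M_x}\Big)\le e^{-M_{x'}}.
\]
Each point of $X$ belongs to boundedly many such pairs. By Lemma~\ref{l:hub}(b), all the failure probabilities sum to at most $CIe^{-\tau}$.

The balls $B(x,r)$, $x\in X$, cover the connected set $F$. So any two points of $X$ are joined by a chain in $X$ with steps of length at most $2r$. If there is no failure, all the $K_x$ thus lie in one cluster, which is dominant.
\end{proof}

\subsection{The other clusters}
Fix an integer $J\ge\max(3,16/(\gamma q))$. Suppose there is a dominant cluster and another cluster with at least $J$ nodes. The latter contains a connected set of exactly $J$ nodes. After these are deleted, the dominant cluster is still dominant, and none of them links to it.

To count such sets, add points $y_1,\dots,y_J\in F$ to a graph that has a dominant cluster. Each $y_a$ is within $r$ of some $x\in X$, and so within $8R_x$ of all of $D_x$. By Eq.~(\ref{e:max}) and Lemma~\ref{l:hub}(a), it has no link to the dominant cluster with probability at most
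\[
\exp\big[-M_xH(8R_x/r)/4\big]\le e^{-\gamma\varphi(y_a)/4}.
\]
Given the graph, these events are independent of each other and of the links among the added points. By the Mecke formula, the mean number of such sets is at most
\[
\sum_{\mathcal T}\int\prod_{ab\in\mathcal T}h(y_a,y_b)\prod_{a=1}^Je^{-\gamma\varphi(y_a)/4}\,\Lambda(dy_1)\cdots\Lambda(dy_J),
\]
where $\mathcal T$ runs over trees on $\{1,\dots,J\}$. At the cost of a factor $J$, assume that $y_1$ has the least value of $\varphi$. The second product is then at most $e^{-J\gamma\varphi(y_1)/8}\prod_{a\ge2}e^{-\gamma\varphi(y_a)/8}$. Integrate out the other points by Lemma~\ref{l:cell}, starting from the leaves. The result is at most
\[
C\int e^{-J\gamma\varphi/8}d\Lambda\le C\int e^{-2\varphi/q}d\Lambda\le CIe^{-\tau}.
\]

Next let $2\le j<J$. The mean number of clusters with $j$ nodes is at most
\[
\sum_{\mathcal T}\int\prod_{ab\in\mathcal T}h(y_a,y_b)\,e^{-w(y_1,\dots,y_j)}\,\Lambda(dy_1)\cdots\Lambda(dy_j),
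\]
now with trees on $\{1,\dots,j\}$. This time assume that $y_1$ has the least value of $w$. We have $w(y_1,\dots,y_j)\ge w(y_1,y_a)$ for each $a\ge2$. Averaging Eq.~(\ref{e:gain}) over $a$ gives
\[
w(y_1,\dots,y_j)\ge w(y_1)+\frac{\gamma_0}J\sum_{a\ge2}w(y_a).
\]
Integrating from the leaves again bounds the mean by $CIe^{-c\tau}$.

With Lemma~\ref{l:dom}, this proves the first assertion of Theorem~\ref{t:main}(ii). When exactly one cluster has more than one node, the graph is connected if and only if $\cN_1=0$. By part (i), therefore,
\[
\big|\PP(\text{connected})-e^{-I}\big|\le C(1+I)e^{-c_1\tau}
\]
for some $c_1>0$. This gives Eq.~(\ref{e:main}) when $I\le e^{c_1\tau/2}$. For larger $I$ we have $e^{-I}\le e^{-c_1\tau/2}$, and
\[
\PP(\text{connected})\le\PP(\cN_1=0)+\Nb e^{-\Nb}\le Ce^{-c\tau},
\]
by part (i) and $\tau\le\Nb$. Theorem~\ref{t:main} is proved.

\subsection{When the least mean degree stays bounded}
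Theorem~\ref{t:main} shows that (a) implies (b) and (c) in Theorem~\ref{t:iff}. For the converse, we must show that the least mean degree is nearly attained on a set of substantial mass.

\begin{lemma}\label{l:light}
For every $r$ there is a ball $B$ of radius at most $Cr$ such that $\Lambda(B)\ge c\tau$ and $w\le C\tau$ on $B$.
\end{lemma}
\begin{proof}
Choose $x\in F$ with $w(x)=\tau$, and put $q=q_{1/2}$. Fix $L$ with $H(2s)\le qH(s)/2$ for all $s\ge L$. Then
\[
q\tau\le w_{r/2}(x)\le\Lambda(B(x,Lr))+q\tau/2,
\]
so $\Lambda(B(x,Lr))\ge q\tau/2$. The inequality $H(a+b)\ge H(2a)H(2b)$ shows that $w_{r/2}\le\tau/H(2L)$ on this ball. By Eq.~(\ref{e:cut}), for some $u\in\cW(1/2)$ the ball $B=T_u^{-1}B(x,Lr)$ has $\Lambda(B)\ge q\tau/2$. On $B$, Lemma~\ref{l:zoom} gives $w(z)\le w_{r/2}(T_uz)/q\le C\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:iff}]
Suppose (a) fails, and pass to a subsequence on which $\tau$ converges to a finite limit.

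We first show that the limit is not zero. Suppose it is, and fix $K>0$. The function $R\mapsto\tau_R$ is continuous and increasing, and $\tau_R\to\infty$ along the sequence for each fixed $R$. So we can choose $R\to0$ with $\tau_R=K$. By Lemma~\ref{l:zoom}, $r/R\to0$. Lemma~\ref{l:light} at range $R$ gives a ball of mass at least $cK$ on which $w_R\le CK$. For fixed $\delta\in(0,1)$, splitting the integral at distance $\delta R$ and using Lemma~\ref{l:rd} gives
\[
w_r\le\Big[e\,\omega(\delta)+\frac{H(\delta R/r)}{H(\delta)}\Big]w_R .
\]
Hence $w_r\to0$ uniformly on that ball, and $\liminf I\ge cK$. As $K$ is arbitrary, this contradicts the boundedness of $I$.

So the limit is positive. Lemma~\ref{l:light} gives a ball of radius at most $Cr$, with mass bounded below, on which $w\le C_1$. For fixed $\delta\in(0,1)$, it contains a set $A$ of diameter at most $\delta r$ whose mass $\lambda$ is at least $c\delta^d$. Also $\lambda\le eC_1$ and $\lambda e^{-C_1}\le I(A)\le\lambda$. Therefore
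\[
\PP(\cN_1(A)\ge2)\le\tfrac12\lambda^2(1-H(\delta)),\qquad
\PP\big(\Po(I(A))\ge2\big)\ge\tfrac12\lambda^2e^{-(e+2)C_1}.
\]
For small fixed $\delta$, these differ by a positive constant, so (b) fails.

With probability at least $\frac12\lambda^2H(1)e^{-\lambda-2C_1}$, the set $A$ holds exactly two nodes and they form a cluster. Since $\Nb\to\infty$ and $I$ is bounded, with probability tending to one more than two nodes are not isolated. So (c) fails too.
\end{proof}

\section{Scaling the intensity}\label{s:scale}
We now prove Theorem~\ref{t:osc}. Take $r$ small, and put $t=\Nb r^\alpha$ and $\theta_u=p_u/\rho_u^\alpha$. If $u\in\cW(r)$, then
\begin{equation}\label{e:low}
w\ge\Nb p_u/e\ge ct\theta_u\quad\text{on }F_u .
\end{equation}
In particular $\tau\ge ct$.

\subsection{A lower bound on the number of isolated nodes}
\begin{lemma}\label{l:lower}
Under the OSC, $I\ge ct\exp(c\ell-Cgt)$ for all small $r$ and all $\Nb$.
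\end{lemma}
\begin{proof}
By Schief's theorem~\cite{Schief}, the open set $V$ can be chosen to meet $F$. So $F_v\subset V$ for some word $v$. Fix $\kappa\in(0,1)$ smaller than the distance from $F_v$ to the complement of $V$. If $x\in F_{uv}$, then $B(x,\kappa\rho_u)\subset T_uV$. This open set misses $F_{u'}\subset T_{u'}\overline V$ for every other word $u'$ of the same length as $u$. Hence
\begin{equation}\label{e:shield}
\mu(B(x,\kappa\rho_u))\le p_u\qquad(x\in F_{uv}).
\end{equation}

Let $T_1$ be light. For $\sigma\le\sqrt r$, the set
\[
\mathcal U(\sigma)=\{u\in\cW(\sigma):\theta_u\le\max_i\theta_i\}
\]
has at least $e^{c\ell}$ members. If $T_2$ is also light, the words in the letters $1,2$ supply at least $r^{-c}$ of them. Otherwise the words $1^a\,2\,1^b$ supply at least $c\ln(1/r)$.

For $\eta=\infty$, take $u\in\mathcal U(r/(\kappa\rho_*))$. By Eq.~(\ref{e:shield}), $w\le\Nb p_u\le Ct$ on $F_{uv}$. Also $\Nb p_{uv}\ge ct$, and $\mu\ge\sum_up_{uv}\mu_{uv}$ because none of these words is a prefix of another. The bound follows.

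For $\eta<\infty$ we must also keep distant heavy regions out of reach. We do this by inserting $v$ at three scales. Define
\[
L_0=1/r,\qquad L_i=\frac{(\alpha\ln L_{i-1})^{1/\eta}}{\kappa\rho_*}\quad(i=1,2,3).
\]
Then $H(\kappa\rho_*L_i)=L_{i-1}^{-\alpha}$, $L_{i-1}/L_i\to\infty$ and $1\le L_3^\alpha\le Cg$.

Start from any $u_1\in\mathcal U(L_1r)$. For $i=1,2$, obtain $u_{i+1}\in\cW(L_{i+1}r)$ by appending ones to $u_iv$. The numbers $\theta_{u_i}$ are bounded. If $x\in F_{u_3v}$, then $x\in F_{u_iv}$ for $i=1,2,3$, and Eq.~(\ref{e:shield}) gives
\[
\Lambda(B(x,\kappa\rho_*L_ir))\le CtL_i^\alpha .
\]
The total mass is $tL_0^\alpha$. Splitting space by these three balls,
\[
w(x)\le CtL_3^\alpha+C\sum_{i=1}^3tL_{i-1}^\alpha H(\kappa\rho_*L_i)\le Cgt .
\]
As $\Nb p_{u_3v}\ge ct$, summing over $u_1$ completes the proof.
\end{proof}

To prove Theorem~\ref{t:osc}(i), suppose $\tau$ is bounded along a subsequence. Then $t\le K$ for some constant $K$. Increase the range to $\tilde r=(K/\Nb)^{1/\alpha}$. This does not increase $I$, and $\tilde r\to0$. At range $\tilde r$ we have $t=K$, so Lemma~\ref{l:lower} and $g=o(\ell)$ give $I\to\infty$. This is a contradiction.

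\subsection{Position and width of the transition}
For a sufficiently large constant $b$ and all small $r$,
\begin{equation}\label{e:count}
\sum_{u\in\cW(r)}(2\theta_u)^{-b\ell}\le1 .
\end{equation}
If $\ell=\ln(1/r)$, this holds because $p_u\ge(\rho_*r)^\alpha$, so there are at most $(\rho_*r)^{-\alpha}$ words. If just one map is light, pad the words with its letter to a common length $n\le C\ln(1/r)$. Padding is injective and preserves $\theta_u$. Once $b\ln\theta_i\ge1$ for all the other maps,
\[
\sum_u\theta_u^{-b\ell}\le\Big(\sum_i\theta_i^{-b\ell}\Big)^n\le\Big(1+\frac m{\ln(1/r)}\Big)^n\le C,
\]
and the factor $2^{-b\ell}$ gives Eq.~(\ref{e:count}).

Eqs.~(\ref{e:cut}), (\ref{e:low}) and (\ref{e:count}) now yield
\begin{equation}\label{e:upper}
\int e^{-w/2}d\Lambda\le\sum_{u\in\cW(r)}\Nb p_u\,e^{-\Nb p_u/(2e)}\le C\sum_ue^{-ct\theta_u}\le C\sup_{\theta\ge1}(2\theta)^{b\ell}e^{-ct\theta}.
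\end{equation}
If $t\ge C'\ell$ with $C'$ large, the right side is at most $Ce^{-\ell}$, so $I\to0$ uniformly in this range. If $t=c'\ell/g$ with $c'$ small, Lemma~\ref{l:lower} gives $I\to\infty$. By continuity, $\Nb_\beta$ exists and satisfies the stated bounds. Likewise $\Nb_{\beta'}>\Nb_\beta$.

Write $\Nb_{\beta'}=(1+\delta)\Nb_\beta$, and evaluate $w$, $\tau$ and $\Lambda$ at $\Nb_\beta$. Then
\[
\beta'=(1+\delta)\int e^{-(1+\delta)w}d\Lambda .
\]
The right side is at most $\beta e^{-\delta(\tau-1)}$. Since $\tau\ge c\ell/g$, this gives $\delta\le Cg/\ell$.

For the other direction, $t\ge1$, so the right side of Eq.~(\ref{e:upper}) is at most $\exp(C_2\ell\ln\ell)$ for some constant $C_2$. With $K=3C_2\ell\ln\ell$,
\[
\int_{w>K}e^{-w}d\Lambda\le e^{-K/2}\int e^{-w/2}d\Lambda\to0 .
\]
Hence $\beta'\ge e^{-\delta K}(\beta-o(1))$, and $\delta\ge c/(\ell\ln\ell)$. This proves Theorem~\ref{t:osc}.

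\section{Outlook}\label{s:out}
For Rayleigh fading on a connected self-similar set, the least mean degree alone decides whether the graph near the transition consists of one cluster and a Poisson scatter of isolated nodes. It can stay bounded only if the open set condition fails. Under that condition, the broadening of the transition seen in Ref.~\cite{Det} changes the logarithmic scale of its width exactly when a single map is light.

Several questions remain. We have proved nothing about connectivity with hard links. Eq.~(\ref{e:main}) is false in general for that model, as gaps on the interval show, and the Sierpinski triangle, the carpet and the binomial square are not settled here. The converse in Theorem~\ref{t:iff} concerns counts in all regions. We have shown that the total count itself is not Poisson only in examples. We do not claim that the factors $g$ and $\ln\ell$ in Theorem~\ref{t:osc} are optimal. Finally, our constants are not explicit, and $\tau$ may grow as slowly as $\ln\ln(1/r)$, so networks of practical size may be far from the limit.

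\end{document}
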